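\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Map}{\mathrm{Map}}
\numberwithin{equation}{section}

\title[Pencils modulo powers of Dehn twists]{Lefschetz pencils modulo powers of
Dehn twists and symplectic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the monodromy factorization of a high degree Lefschetz pencil on a
projective surface is determined up to Hurwitz equivalence by four
characteristic numbers, in any quotient of the mapping class group which it
generates and in which Dehn twists have order at most a constant times the
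genus. As a consequence, homology with finite coefficients and quantum
representations of fixed level yield no Hurwitz invariant that can always tell a
rational surface from a surface of general type.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson's Lefschetz pencils \cite{Do}, and the branched coverings of $\CP^2$
studied by Auroux and Katzarkov \cite{AK1}, describe a compact integral
symplectic $4$-manifold by factorizations in mapping class groups or braid
groups, one for each large degree $k$. These are defined only up to Hurwitz
moves and conjugation, and comparing them is a notoriously hard problem (see
\cite{Au2}). Auroux, Donaldson, Katzarkov and Yotov \cite{ADKY} extracted from
them the stabilized fundamental group of the complement of the branch curve.
Their calculations suggested that for simply connected manifolds this group
reflects little more than homological data, and they asked for computable
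invariants that keep more of the monodromy.

There is a natural candidate. The fundamental group depends only on the subgroup
generated by the factors. One can instead map the factorization to a more
manageable group $G$ and keep the whole Hurwitz class of its image. When $G$ is
finite, comparing two such classes is a finite calculation. The purpose of this
paper is to show that, for pencils and for the usual families of groups $G$,
this approach fails.

Let $X$ be a smooth complex projective surface with an ample line bundle $L$. We
call $c_1^2$, $c_2$, $K\cdot L$ and $L^2$ the {\em classical numbers} of
$(X,L)$. For large $k$, blowing up the base points of a generic pencil in $|kL|$
gives a Lefschetz fibration of genus $g_k=1+\frac12(k^2L^2+kK\cdot L)$. Its
monodromy is a factorization $W_k=W_k(X,L)$ of the identity into Dehn twists
along non-separating curves, in the mapping class group $\Map_{g_k}$ of the
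closed fiber. This factorization determines the blown-up surface up to
diffeomorphism, and even up to symplectic deformation \cite{GS}. We write $t$ for
any non-separating Dehn twist.

\begin{theorem}\label{main}
Let $(X,L)$ and $(X',L')$ have the same classical numbers. For every large enough
integer $\ell$ there is a constant $\epsilon>0$ such that the following holds for
all multiples $k\ge 3\ell$ of $\ell$. Let $\rho:\Map_{g_k}\to G$ be a surjective
homomorphism with $\rho(t)^m=1$ for some positive integer $m\le\epsilon k^2$.
Assume that the factors of $\rho(W_k)$ generate $G$, and that so do those of
$\rho(W'_k)$. Then $\rho(W_k)$ and $\rho(W'_k)$ are Hurwitz equivalent.
\end{theorem}

The group $G$ may be infinite. Some hypothesis on the subgroups generated by the
factors is necessary, since these subgroups are Hurwitz invariants. For simply
connected surfaces they have been determined by Banerjee and Salter \cite{BS},
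and we obtain the following

\begin{corollary}\label{cor}
Assume moreover that $X$ and $X'$ are simply connected, and let $k$ and $m$ be as
in Theorem \ref{main}.

$(1)$ If the classes $K+kL$ and $K'+kL'$ are primitive, then $W_k$ and $W'_k$ are
Hurwitz equivalent in $\Map_{g_k}/\langle\!\langle t^m\rangle\!\rangle$, and hence
in all its quotients.

$(2)$ If $m$ is odd, then $W_k$ and $W'_k$ are Hurwitz equivalent in
$\mathrm{Sp}(2g_k,\Z/m)$, with no assumption of primitivity.
\end{corollary}

Part (1) covers every family of representations in which the order of a Dehn
twist is bounded independently of the genus. Examples are the action on homology
mod $m$, the action on conjugacy classes of homomorphisms from the surface group
to a fixed finite group, and the projective quantum representations of a fixed
level \cite{BHMV}. The level may even grow linearly with the genus. The following
result shows how much information is lost.

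\begin{theorem}\label{birational}
Any two simply connected projective surfaces with the same geometric genus admit
polarized blow-ups $(X,L)$ and $(X',L')$ which are homeomorphic, have the same
classical numbers, and for which $K+kL$ and $K'+kL'$ are primitive for all $k\ge1$.
\end{theorem}

In particular there is a rational surface, and a surface of general type
homeomorphic to it, with the following property. For each $m$, their pencils of
all large degrees divisible by $\ell$ are Hurwitz equivalent modulo $m$-th powers
of Dehn twists, although they are inequivalent in the mapping class group itself
(\S 5).

The proof of Theorem \ref{main} plays two facts against each other. First, $W_k$
and $W'_k$ become Hurwitz equivalent after adding a number of pairs $(t,t^{-1})$
which is {\em bounded independently of $k$}. Second, a collision of base points
produces in both factorizations a string of equal Dehn twists, whose length grows
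like $k^2$ and which takes no part in that equivalence. Once $t^m=1$, pieces of
this string can serve as the missing pairs.

Several ingredients come from earlier work. The equivalence of factorizations
after adding cancelling pairs (\S 2) is a form of Auroux's stable classification
\cite{Au1}; see also Gervais \cite{Ge}. The rescaling which confines the topology
of $X$ to a small ball (\S 3) is the device used by Auroux and Katzarkov for their
degree doubling formula \cite{AK2}, following Smith \cite{Sm}. Conjugating a
subword with trivial product is the basic step in the Conway--Parker theorem (see
\cite{FV}). That theorem requires a finite group and a number of factors which is
large in terms of the group, whereas $W_k$ has only about $6g_k$ factors.
Invariants of Lefschetz fibrations built from linear and quantum representations
were considered by Nosaka \cite{No}, and the images of the canonical pencils of
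Horikawa surfaces under particular representations by Akhmedov and Katzarkov
\cite{AkK}.

Our results give a negative answer to the question of \cite{ADKY} for a large class
of invariants, but they do not settle it in full. They say nothing about quotients
in which $t$ has infinite order or order much larger than the genus, nor about
invariants which keep track of the base points. A complement concerning the braid
monodromy itself is given in \S 6.

\section{Factorizations and cancelling pairs}

A {\em word} in a group is a finite sequence of elements, called its factors. A
{\em Hurwitz move} replaces two consecutive factors $(a,b)$ by $(aba^{-1},a)$, and
$\sim$ denotes the equivalence relation generated by these moves. Concatenation is
written as a product, $(a)^r$ is the word consisting of $r$ copies of $a$, and
${}^hW$ is obtained from $W$ by conjugating every factor by $h$. By a succession of
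moves, $AB\sim{}^aB\,A$ for any two words, where $a$ is the product of the factors
of $A$. The following lemma is standard.

\begin{lemma}\label{conj}
Let $W$ be a word, and let $h$ lie in the subgroup generated by its factors.

$(1)$ If $B$ is a word with trivial product, then $B$ can be moved to any position
in $WB$ without changing any factor, and $WB\sim W\,{}^hB$.

$(2)$ If the product of $W$ is central, then $W\sim{}^hW$.
\end{lemma}

\proof It is enough to treat the case where $h$ is a factor of $W$. For (1), we
have $B(x)\sim(x)B$ for every $x$, which proves the first claim. We also have
$(h)B\sim{}^hB(h)$, and ${}^hB$ has trivial product, which proves the second. For
(2), if $W=(x)V$ then the product of $V$ commutes with $x$, so $V(x)\sim(x)V$.
Hence cyclic permutations are Hurwitz equivalences, and we may assume that
$W=(h)V$. Then $W\sim{}^hV(h)={}^h(V(h))\sim{}^hW$.
\endproof

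By part (2), the conclusion of Theorem \ref{main} does not depend on how the fibers
of the two pencils are identified with a reference surface.

Let $S$ be a compact oriented surface of genus $g\ge 6$ with $n\ge1$ boundary
components. Let $\Map(S)$ be its mapping class group, with the boundary fixed
pointwise, and let $t_\partial$ be the product of the boundary twists, which is
central. The group $\Map(S)$ is generated by finitely many twists $t_a$ along
non-separating curves, and it acts transitively on such curves. We will also use
the fact that $H_2(\Map(S);\Z)\simeq\Z$, and that the signature of the surface
bundles obtained by capping off the boundary is a non-zero, hence injective,
homomorphism on this group \cite{Ha,KS,Me}.

\begin{definition}
A {\em cancelling pair} is a word $(t_a,t_a^{-1})$ with $a$ non-separating. We
write $w\approx_s w'$ if $wP\sim w'P'$, where each of $P$ and $P'$ is a
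concatenation of $s$ cancelling pairs.
\end{definition}

By Lemma \ref{conj}(1), $w\approx_s w'$ and $w'\approx_r w''$ imply
$w\approx_{s+r}w''$. Also $w\approx_s w'$ implies $w\approx_{s+1}w'$.

\begin{lemma}\label{stable}
Let $w$ and $w'$ be factorizations of $t_\partial$ into the same number of positive
non-separating Dehn twists, and assume that the corresponding closed Lefschetz
fibrations have the same signature. Then there is an integer $s\ge 1$ such that
$w\approx_s{}^hw'$ for every orientation-preserving diffeomorphism $h$ of $S$.
\end{lemma}

\proof Let $A$ be the group with one generator $T_a$ for each isotopy class of
non-separating curves, and with relations $T_aT_bT_a^{-1}=T_{t_a(b)}$. It maps onto
$\Map(S)$. If $\tilde h\in A$ maps to $h$, then
$\tilde hT_b\tilde h^{-1}=T_{h(b)}$. Hence $A$ is a central extension of $\Map(S)$.

Write $w=(t_{a_1},\dots,t_{a_N})$ and $w'=(t_{a'_1},\dots,t_{a'_N})$, and choose
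$h_i\in\Map(S)$ with $h_i(a_i)=a'_i$. The closed surface obtained by doubling a disc
with $N$ holes has fundamental group
$$\Big\langle x_1,y_1,\dots,x_N,y_N\ \Big|\ \prod y_ix_iy_i^{-1}=\prod x_i\Big\rangle.$$
Mapping $x_i$ to $t_{a_i}$ and $y_i$ to $h_i$ defines a class
$\delta\in H_2(\Map(S);\Z)$. The associated bundle with closed fibers is obtained by
removing from each Lefschetz fibration neighborhoods of the singular fibers and of
one smooth fiber, and gluing the two remaining pieces with opposite orientations.
The removed neighborhoods have signature zero. By Novikov additivity the bundle has
signature zero, so $\delta=0$. Therefore the surface relation holds for arbitrary
lifts of the $t_{a_i}$ and $h_i$ to any central extension of $\Map(S)$. In $A$ this
reads $\prod T_{a'_i}=\prod T_{a_i}$.

Now consider words whose factors are of the form $t_a^{\pm1}$, up to Hurwitz moves
and insertions or deletions of cancelling pairs. Their classes form a group under
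concatenation, in which the relations of $A$ hold. So $w$ and $w'$ are related by a
finite sequence of such operations. By Lemma \ref{conj}(1), all the inserted pairs
can be added at the start, and the deleted ones can be kept at the end of the word.
Since the lengths agree, $w\approx_s w'$ for some $s$.

To make $s$ uniform, let $P$ consist of one cancelling pair for each element of a
generating set of $r$ non-separating twists. By Lemma \ref{conj}(2), for every
$h\in\Map(S)$ we have $w'P\sim{}^hw'\,{}^hP$. Hence $w\approx_{s+r}{}^hw'$. Finally,
there are only finitely many permutations of the boundary components. We apply the
argument to one diffeomorphism realizing each of them, and take the largest bound.
\endproof

\section{Pencils of high degree}

Let $(X,L)$ and $(X',L')$ have the same classical numbers. In this section we replace
$L$ and $L'$ by their $\ell$-th multiples. We take $\ell$ so large that each is a
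product of seven very ample bundles and has smooth members of genus $g\ge6$. Generic
pencils in all the systems $|jL|$ and $|jL'|$ are then Lefschetz pencils with
irreducible fibers, so all their vanishing cycles are non-separating. Let $n=L^2$.

Let $f:X\to\CP^2$ be defined by three generic sections of $L$, with branch curve $D$
of degree $d=2g+2n-2$. Choose generic affine coordinates $(x,y)$, with origin $O$
and line at infinity $\ell_\infty$. Then $f$ restricts over $\ell_\infty$ to a
connected simple covering $\varphi_X$ of degree $n$ with $d$ branch points, no
asymptote of $D$ is vertical, and $x\circ f$ is a Lefschetz pencil. Fix $M$ larger
than the absolute values of the slopes of the asymptotes. For large $R$, the
restriction of $x\circ f$ to the preimage of $\{|x|\le R,\ |y|\le MR\}$ is a
Lefschetz fibration over a disc, whose fiber $S$ has genus $g$ and $n$ boundary
components. Its monodromy is a factorization $w$ of $t_\partial$ in $\Map(S)$, of
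length $c_2+n+4g-4$, and the associated closed fibration has signature
$\sigma(X)-n$. We define $f'$, $S'$ and $w'$ in the same way from $X'$.

\begin{proposition}\label{structure}
For every $j\ge3$ there are a closed surface $\Sigma$, an embedding
$\iota:S\to\Sigma$, an orientation-preserving diffeomorphism $h:S'\to S$, a
non-separating curve $c\subset\Sigma$ and a word $u$ in $\Map(\Sigma)$, such that
generic pencils in $|jL|$ and $|jL'|$ have monodromy factorizations
$$\iota(w)\,(t_c)^{j(j-1)}\,u\qquad\mbox{and}\qquad
\iota({}^hw')\,(t_c)^{j(j-1)}\,u.$$
\end{proposition}

The proof occupies the rest of this section. We allow a fiber of a Lefschetz
fibration to contain several nodes, which then contribute commuting twists.

\subsection{The conical model}
Let $\mathcal H$ be the Hurwitz space of connected simple coverings
$\varphi:C\to\ell_\infty$ of degree $n$ with $d$ branch points. It is smooth and
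irreducible by the theorem of Clebsch and Hurwitz (see \cite{Fu}). For
$\varphi\in\mathcal H$, let $\Lambda$ be the union of the $d$ lines joining $O$ to the
branch points. Pulling back $\varphi$ by the projection
$\CP^2-\{O\}\to\ell_\infty$ gives a smooth surface $Z_\varphi$ and a covering
$f_\varphi:Z_\varphi\to\CP^2-\{O\}$, simply branched along $\Lambda-\{O\}$.

Let $\pi$ be a pencil of plane curves of degree $j$, viewed as a rational function.
We call $(\varphi,\pi)$ {\em admissible} if:
\begin{enumerate}
\item[(a)] $\pi$ has $j^2$ distinct base points and only non-degenerate critical
points, and none of these points lies on $\Lambda$;
\item[(b)] the restriction of $\pi$ to each line of $\Lambda$ has only non-degenerate
critical points;
\item[(c)] the critical values in (a) and (b) are distinct from each other and from
$\pi(O)$.
\end{enumerate}
These conditions are Zariski open. For a given $\varphi$, the curves which are
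singular or tangent to a line of $\Lambda$ form a hypersurface in the space of curves
of degree $j$. A general point of any of its components is a curve with a single node
off $\Lambda$, or with a single ordinary tangency away from $O$. By Bertini's theorem,
a general line through a point outside this hypersurface meets it transversely at
such points. So a smooth curve through $O$ which is transverse to $\Lambda$ spans,
together with a general curve, an admissible pencil. It follows that admissible
pencils are dense for every $\varphi$, that the tangent direction of the member
through $O$ can be any direction not contained in $\Lambda$, and that {\em the space
of admissible pairs is connected}.

For an admissible pair, all critical points of $\pi\circ f_\varphi$ are
non-degenerate. There are $n$ of them above each critical point of $\pi$, and one
above each tangency with $\Lambda$. Take $\pi-\pi(O)$ as the first of two local
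coordinates at $O$, and choose a small bidisc $B=\Delta\times\Delta'$ in these
coordinates, such that $\Lambda\cap B$ consists of $d$ graphs over $\Delta$ which avoid
$\Delta\times\partial\Delta'$. We may assume that $\Delta$, viewed as a disc around
$\pi(O)$, contains none of the critical values in (c).

Blow up the base points of $\pi\circ f_\varphi$. Over the complement of $\Delta$ we
obtain a Lefschetz fibration with closed fibers. Let $\Sigma$ be its fiber over a
point of $\partial\Delta$, and let $U$ be its monodromy word. The part of $\Sigma$
lying over $B$ is a surface $S_0$ of genus $g$ with $n$ boundary components. Over
$\Delta$, the complement of $f_\varphi^{-1}(B)$ is a trivial bundle with fiber
$\Sigma-S_0$.

Along a path of admissible pairs, the bidisc and a system of vanishing paths can be
chosen continuously, and Ehresmann's theorem identifies the corresponding fibrations.
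Hence the triple $(\Sigma,S_0,U)$, taken up to diffeomorphisms of $(\Sigma,S_0)$ and
Hurwitz moves on $U$, depends only on $g$, $n$ and $j$.

\subsection{Rescaling the branch curve}
Choose $\pi$ such that $(\varphi_X,\pi)$ is admissible, $\pi(O)=0$ and $d\pi(O)=dx$.
Take $B$ to be the component containing $O$ of $\{|\pi|\le\delta,\ |y|\le M\delta\}$,
with $\delta$ small. For $\tau>0$, let $f_\tau$ be the composition of $f$ with the
homothety $(x,y)\mapsto(\tau x,\tau y)$. We compute the monodromy of the pencil
$\pi\circ f_\tau$ in $|jL|$ when $\tau$ is small.

If $D$ has equation $F_d+F_{d-1}+\dots=0$, with $F_i$ homogeneous of degree $i$, then
the branch curve of $f_\tau$ has equation $F_d+\tau F_{d-1}+\dots=0$. Outside $B$ it
converges smoothly to $\Lambda=\{F_d=0\}$. Moreover $f_\tau$ restricts to $\varphi_X$
over $\ell_\infty$, and $\pi_1(\ell_\infty-\Lambda)$ maps onto
$\pi_1(\CP^2-B-\Lambda)$. So over the complement of $B$ the covering $f_\tau$ is a
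small deformation of $f_{\varphi_X}$. This part of the pencil is therefore described by
the triple $(\Sigma,S_0,U)$.

We claim that the remaining part $f_\tau^{-1}(B)\to\Delta$ is a Lefschetz fibration
with monodromy $w$. Let $\pi_r(x,y)=r^{-1}\pi(rx,ry)$, with $\pi_0=x$. For $R\ge R_0$
and $0\le r\le\delta/R$, let $B(r,R)$ be the component containing $O$ of
$\{|\pi_r|\le R,\ |y|\le MR\}$. On this region, $d\pi_r-dx=O(\delta)$ uniformly in $r$
and $R$. Fix a compact set outside which $D$ is smooth and its tangent lines stay away
from the vertical direction. If $\delta$ is small and $R_0$ is large, then:
\begin{itemize}
\item $D$ avoids the part $|y|=MR$ of the boundary of $B(r,R)$;
\item outside the compact set, $D$ is transverse to the fibers of $\pi_r$ in $B(r,R)$;
\item over the compact set, $\pi_r\circ f$ is $C^2$-close to $x\circ f$, because
$r\le\delta/R_0$.
\end{itemize}
So the maps $\pi_r\circ f:f^{-1}(B(r,R))\to\{|z|\le R\}$ form a connected family of
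Lefschetz fibrations, all isomorphic to each other. For $(r,R)=(0,R_0)$ we get the
fibration which defines $w$. For $(r,R)=(\tau,\delta/\tau)$ we get
$f_\tau^{-1}(B)\to\Delta$ up to scaling. This proves the claim.

Thus $\pi\circ f_\tau$ has transverse base points and non-degenerate critical points,
and its monodromy is $\iota(w)\,U$, where $\iota$ identifies $S$ with $S_0$. A small
perturbation makes the pencil generic without changing this factorization. In
particular, the factors of $U$ are twists along non-separating curves. The same
argument applies to $X'$. Since the triple $(\Sigma,S_0,U)$ is the same, the monodromy
for $X'$ is $\iota({}^hw')\,U$ for some diffeomorphism $h:S'\to S$.

\subsection{A collision of base points}
It remains to show that $U\sim(t_c)^{\mu}\,u$, where $\mu=j(j-1)$. For this we may use
any admissible pair. Fix $\varphi$, and let $(z_1,z_2)$ be affine coordinates centered
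at a general point $p\notin\Lambda$. Consider the polynomials of degree at most $j$
$$P_0=z_1-z_2^{\,j-1},\qquad Q_0=z_2P_0+z_1^{\,j}.$$
We may assume that neither vanishes at $O$. In the local coordinates $\xi=P_0$ and
$\eta=z_2$, the members of the pencil they span have equations
$$\Phi(\xi,\eta,\lambda)=Q_0-\lambda P_0=\xi(\eta-\lambda)+\Psi=0,\qquad
\Psi=(\xi+\eta^{j-1})^j.$$
Since $j\ge3$, the member $\lambda=0$ has an ordinary node at $p$.

The singular points of the members are the solutions of $\Phi=\Phi_\xi=\Phi_\eta=0$.
The equation $\Phi_\xi=0$ gives $\lambda=\eta+\Psi_\xi$. The equation $\Phi_\eta=0$
reads $\xi=-\Psi_\eta$, and it determines $\xi$ as a function of $\eta$ vanishing to
order $(j-2)+(j-1)^2=\mu-1$. After these substitutions,
$$\Phi=\Psi-\xi\Psi_\xi=\eta^{\mu}+\mbox{higher order terms}.$$
So the origin is an isolated solution of multiplicity $\mu$.

Choose a Milnor ball $B_p$ for the node, disjoint from $\Lambda$, and a small disc
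$\Delta_p$ around $\lambda=0$. We require that the members with $\lambda\in\Delta_p$ be
transverse to $\partial B_p$ and avoid $O$, and that the origin be the only solution in
$B_p\times\Delta_p$. The members with $\lambda\in\partial\Delta_p$ then meet $B_p$ in
annuli.

Now let $\pi=Q/P$ be admissible for $\varphi$, with $(P,Q)$ very close to $(P_0,Q_0)$.
The perturbed equations have $\mu$ solutions in $B_p\times\Delta_p$, counted with
multiplicity. By (a) they are all simple. Hence
$$\{(z,\lambda)\in B_p\times\Delta_p:\ Q(z)=\lambda P(z)\}\longrightarrow\Delta_p$$
is a Lefschetz fibration with $\mu$ critical points, whose fiber is an annulus. Lift it
to one sheet of $Z_\varphi$. Its vanishing cycles are non-separating in $\Sigma$, so each
of them is isotopic to the core $c$ of the annulus. The boundary of this local fibration
is a trivial family of circles over $\Delta_p$. So any other critical point over
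$\Delta_p$ has a vanishing cycle disjoint from the annulus, and the corresponding twist
commutes with $t_c$. Choosing vanishing paths which first run to the critical values in
$\Delta_p$, we obtain $U\sim(t_c)^\mu\,u$. This completes the proof of Proposition
\ref{structure}. \qed

\section{Quotients in which Dehn twists are torsion}

The words $w$ and $w'$ of \S 3 have the same length, and their closed fibrations have the
same signature. Let $s$ be the integer given by Lemma \ref{stable}. The essential point
is that $s$ does not depend on $j$. Combining the lemma with Proposition
\ref{structure}, we first obtain a statement in the mapping class group itself.

\begin{theorem}
Let $(X,L)$ and $(X',L')$ have the same classical numbers, and let $\ell$ be large enough.
There is an integer $s$ such that, for all $j\ge3$, the factorizations $W_{j\ell}$ and
$W'_{j\ell}$ are equivalent under Hurwitz moves and conjugation after $s$ cancelling
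pairs have been added to each. \qed
\end{theorem}

\proof[Proof of Theorem \ref{main}]
Let $k=j\ell$ with $j\ge3$, and set $\epsilon=1/(2s\ell^2)$. Then
$$sm\le j^2/2<j(j-1)=\mu.$$
We may assume that $m\ge2$, since otherwise $G$ is trivial. Let $\gamma=\rho(t_c)$, and
let $V=(\gamma)^{\mu-sm}\rho(u)$.

For a word $v$ in $\Map(S)$ with factors $t_a^{\pm1}$, define a word $v^\sharp$ in $G$
as follows. Replace each factor $t_a$ by the single factor $\rho(t_{\iota(a)})$, and each
factor $t_a^{-1}$ by the word $(\rho(t_{\iota(a)}))^{m-1}$, whose product is
$\rho(t_{\iota(a)})^{-1}$. A Hurwitz move on $v$ corresponds to a move
$AB\sim{}^aB\,A$ on two consecutive blocks of $v^\sharp$. Hence $v\sim v'$ implies
$v^\sharp\sim v'^\sharp$. A cancelling pair is transformed into a block of $m$ equal
factors.

By Proposition \ref{structure} and Lemma \ref{conj}, we have
$$\rho(W_k)\sim w^\sharp\,(\gamma)^{sm}\,V,\qquad
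\rho(W'_k)\sim({}^hw')^\sharp\,(\gamma)^{sm}\,V.$$
Since $\mu>sm$, the element $\gamma$ is still a factor of $V$. So the factors of
$w^\sharp V$ generate $G$, and so do those of $({}^hw')^\sharp V$. By Lemma
\ref{conj}(1), each of the $s$ blocks $(\gamma)^m$ can be conjugated independently by any
element of $G$. If $a\subset S$ is non-separating, then $\iota(a)$ is non-separating in
$\Sigma$, so $\rho(t_{\iota(a)})$ is conjugate to $\gamma$ in $G$. It follows that, for
any concatenations $P$ and $P'$ of $s$ cancelling pairs in $\Map(S)$,
$$\rho(W_k)\sim(wP)^\sharp\,V,\qquad \rho(W'_k)\sim({}^hw'P')^\sharp\,V.$$
By Lemma \ref{stable} we can choose $P$ and $P'$ so that $wP\sim{}^hw'P'$. The two
right-hand sides are then Hurwitz equivalent.
\endproof

\proof[Proof of Corollary \ref{cor}]
By Zariski's theorem, the factors of $W_k$ generate the monodromy group of the whole
family of smooth curves in $|kL|$. We use the main theorem of \cite{BS}: if $X$ is simply
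connected and a line bundle $N$ is the product of a $6$-jet ample bundle and a very ample
one, then the monodromy group of $|N|$ is the stabilizer of the $r$-spin structure defined
by the maximal root of $K+N$. Our choice of $\ell$ ensures that this applies to $N=kL$,
and similarly for $X'$.

When $K+kL$ is primitive we have $r=1$, and the stabilizer is all of $\Map_{g_k}$. This
gives (1). In general, the image of the monodromy group in $\mathrm{Sp}(2g_k,\Z)$ is either
the whole group or the stabilizer of a quadratic form mod $2$ (see \cite{Ja,Be} and the
introduction of \cite{BS}). In both cases it contains the congruence subgroup of level $2$,
which maps onto $\mathrm{Sp}(2g_k,\Z/m)$ when $m$ is odd. This gives (2).
\endproof

\section{Examples}

\proof[Proof of Theorem \ref{birational}]
Let $Y$ and $Y'$ be the two surfaces. After blowing up one of them we may assume that
$K_Y^2=K_{Y'}^2$. By Noether's formula they then have the same Chern numbers. Fix very
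ample classes $H$ and $H'$. Let $a$ be a large integer, let $a'$ be the integer closest to
$a\sqrt{H^2/H'^2}$, and set
$$\alpha=aK_Y\cdot H-a'K_{Y'}\cdot H',\qquad \beta=a'^2H'^2-a^2H^2.$$
Both numbers are $O(a)$, and they have the same parity because canonical classes are
characteristic. So there are integers $p,q=O(a)$ with $p+q=\alpha$ and $3p+5q=\beta$.

We form a list of $\nu=|p|+|q|+2$ pairs $(b_i,b'_i)$. It consists of $(1,1)$ and $(2,2)$,
then $|p|$ copies of $(1,2)$ if $p\ge0$ or of $(2,1)$ if $p<0$, and finally $|q|$ copies of
$(2,3)$ if $q\ge0$ or of $(3,2)$ if $q<0$. Then
\begin{equation}\label{sums}
\sum(b'_i-b_i)=\alpha,\qquad \sum(b_i'^{\,2}-b_i^2)=\beta.
\end{equation}
Let $e=\lceil\sqrt\nu\,\rceil$. Let $X$ be the blow-up of $Y$ at $\nu$ of the base points of
a generic pencil in $|eH|$, with exceptional curves $E_i$, and set $L=aH-\sum b_iE_i$. Define
$X'$ and $L'=a'H'-\sum b'_iE'_i$ in the same way. By (\ref{sums}), we have
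$K\cdot L=K'\cdot L'$ and $L^2=L'^2$. The surfaces $X$ and $X'$ are simply connected and have
odd intersection forms of the same rank and signature. They are homeomorphic by Freedman's
theorem.

To check ampleness, observe that $eH-\sum E_i$ is represented by an irreducible curve of
non-negative square, and so is nef. Hence $eH-\sum_{i\in I}E_i$ is nef for every subset $I$:
it is the sum of that curve and of the $E_i$ with $i\notin I$, and it meets all these curves
non-negatively. Now
$$L=(a-3e)H+\sum_{r=1}^3\Big(eH-\sum_{b_i\ge r}E_i\Big),$$
and $a>3e$ for large $a$, because $e=O(\sqrt a)$. So $L^2>0$, and $L$ is positive on every
irreducible curve other than the $E_i$. Since $L\cdot E_i=b_i>0$, Nakai's criterion shows that
$L$ is ample. The same holds for $L'$.

Finally, $K+kL$ has degrees $k-1$ and $2k-1$ on the first two exceptional curves. These
integers are coprime, so $K+kL$ is primitive, and likewise $K'+kL'$.
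\endproof

For instance, let $Y=\CP^2$, and let $Y'$ be a simply connected surface of general type with
$p_g=0$, such as Barlow's surface \cite{Ba}. A complex surface diffeomorphic to a rational
surface is rational \cite{FQ}. So no blow-up of $X'$ is diffeomorphic to a blow-up of $X$, and
$W_k$ and $W'_k$ are inequivalent in $\Map_{g_k}$ for every $k$. Nevertheless, by Corollary
\ref{cor}, they are Hurwitz equivalent in $\Map_{g_k}/\langle\!\langle t^m\rangle\!\rangle$ as
soon as $k$ is a multiple of $\ell$ with $k\ge\max(3\ell,\sqrt{m/\epsilon})$. Geometrically, for
any representation of this group, some homeomorphism of $\CP^1$ matches the critical values of
the two pencils and identifies the two associated local systems.

\section{Braid monodromy of branch curves}

The factorization $W_k$ is the image of the braid monodromy of the branch curve under the lifting
homomorphism of \cite{AK1}. So Theorem \ref{main} applies to the invariants of braid monodromy
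that factor through it. One can also apply a homomorphism directly to the braid group $B_d$. In
the symplectic setting, braid factorizations are defined only up to the creation of pairs of
nodes $(Z^2,Z^{-2})$, where $Z$ is a half-twist compatible with the covering. The analogous
question then has an easy answer when the order is prime to $6$.

\begin{proposition}
Let $F$ and $F'$ be the braid factorizations of two irreducible complex plane curves of degree
$d$ whose only singularities are nodes and ordinary cusps, with the same number of each. Let $G$
be a quotient of $B_d$ in which half-twists have finite order prime to $6$, and let $Z$ and $Z'$
be any half-twists. For large $s$, the words obtained by adding $s$ pairs $(Z^2,Z^{-2})$ to $F$
and $s$ pairs $(Z'^2,Z'^{-2})$ to $F'$ are Hurwitz equivalent in $G$.
\end{proposition}

\proof Perturbing the curve to a smooth one replaces each factor $Y^2$ or $Y^3$ of $F$ by two or
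three copies of the half-twist $Y$. The factors of the braid monodromy of a smooth complex curve
generate $B_d$. In $G$, each of $Y^2$ and $Y^3$ generates the same subgroup as $Y$. So the factors
of $F$ generate $G$, and so do those of $F'$.

By the theorem of Auroux, Kulikov and Shevchishin \cite{AKS}, $F$ and $F'$ are related by Hurwitz
moves, conjugations, and creations or cancellations of pairs $(Y^2,Y^{-2})$, with no restriction on
the half-twists $Y$. As in Lemma \ref{stable}, we may add all these pairs in advance. In $G$, Lemma
\ref{conj} allows us to undo the conjugations and to conjugate each pair into the prescribed one.
\endproof

To conclude, we note that \S 2 and \S 4 are purely topological. The complex structure was used only
to identify $\iota(w)\,U$ with the monodromy of the canonical pencil of degree $j\ell$. We have not
proved this identification for Donaldson's pencils, but the case $j=2$ treated in \cite{AK2}
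suggests the following

\begin{conj}
Theorem \ref{main} holds for Donaldson's pencils on any two compact integral symplectic
$4$-manifolds with the same values of $c_1^2$, $c_2$, $c_1\cdot[\omega]$ and $[\omega]^2$.
\end{conj}

We do not know whether Corollary \ref{cor}(1) remains true in every finite quotient of
$\Map_{g_k}$. By Theorem \ref{main}, a quotient which distinguishes the examples of \S 5 in such a
degree must give Dehn twists an order larger than a fixed positive multiple of the genus.

\end{document}
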